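\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\para}[1]{\par\medskip\refstepcounter{lemma}%
  \noindent\textbf{\thelemma\ #1} --- }
\newcommand{\defn}{\par\medskip\noindent\emph{Definition.} --- }
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Asymptotics for characteristic numbers\\
of rational and elliptic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of rational, or elliptic, plane curves of degree $d$ through $a$
general points and tangent to $b$ general lines is determined asymptotically as
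$d\to\infty$, uniformly over all possible $(a,b)$. This extends the
Di~Francesco--Itzykson asymptotics from $b=0$ to all characteristic numbers in
genus $0$ and $1$. As a consequence, in large degree the characteristic numbers
increase strictly with $b$, unlike those of conics and of rational cubics and
quartics.
\end{abstract}

\section*{Introduction}

Irreducible plane curves of degree $d$ and geometric genus $g$ depend on
$n=3d-1+g$ parameters. For $a+b=n$, the characteristic number $N^g_d(a,b)$
counts those which pass through $a$ general points and are tangent to $b$
general lines. For $b=0$ these are the Gromov--Witten invariants of the plane.
Their growth with $d$ was predicted by Di~Francesco and Itzykson \cite{DFI} and
is now established: see Zinger \cite{Zi} and Tian and Wei \cite{TW} for genus
$0$ and $1$, and Guo, Tian and Xu \cite{GTX} for higher genus.

For the numbers with tangency conditions, recursions in genus $0$ and $1$ have
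been available since the 1990s. The corresponding asymptotic problem has, to my
knowledge, remained open. When $b$ grows in proportion to $d$, not even the
exponential rate seems to have been determined.

This note solves the problem in genus $0$ and $1$. We construct positive
functions $\Lambda,w,k$, real-analytic on the \emph{closed} interval $[0,1]$,
such that with $\rho=b/n$,
\begin{align*}
N^0_d(a,b)&=\frac{n!}{d^{7/2}}\;k(\rho)\,w(\rho)\,\Lambda(\rho)^n\,
  \bigl(1+O(d^{-1})\bigr),\\
N^1_d(a,b)&=\frac{n!}{48\,d}\;w(\rho)\,\Lambda(\rho)^n\,
  \bigl(1+O(d^{-1/2})\bigr),
\end{align*}
uniformly for $0\le b\le n$ (Theorem~\ref{main}). The argument has two parts.

The first part (Sections \ref{prelim}--\ref{boundary}) describes the generating
functions on the whole boundary of their domain of convergence. The second
derivatives of the genus $0$ potential satisfy an ordinary differential equation
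(Lemma~\ref{ode}). Two inequalities (Lemma~\ref{signs}) force a square-root
singularity at each positive boundary point (Proposition~\ref{fold}). Up to
rescaling there are no other singularities on the boundary
(Proposition~\ref{regular}). In genus $1$ the square root is replaced by a
logarithm (Proposition~\ref{genusone}).

The second part (Section~\ref{part2}) extracts the coefficients. It turns out
that exchanging a point for a tangent line multiplies the count by a factor
which stays bounded as $d\to\infty$, and which is eventually always greater
than $1$ (Corollary~\ref{ratio}). We end by comparing with the classical
tables.

\section{Preliminaries}\label{prelim}

\para{Notation.} The ground field is $\C$. Put $q=e^s$ and
$$
p_d=\sum_{a+b=3d-1}N^0_d(a,b)\frac{u^av^b}{a!\,b!},\qquad
e_d=\sum_{a+b=3d}N^1_d(a,b)\frac{u^av^b}{a!\,b!}.
$$
The potentials $G=\sum_{d>0}p_dq^d$ and $E=\sum_{d>0}e_dq^d$ belong to
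$\Q[u,v][[q]]$. They are \emph{positive}, by which we mean that no coefficient
is negative. We use the classical values $p_1=u^2/2$, $N^0_2(0,5)=1$ and
$N^0_3(0,8)=400$. The \emph{rescaling} $(q,u,v)\mapsto(t^{-3}q,tu,tv)$
multiplies $G$ by $t^{-1}$ and fixes $E$.

Subscripts $s,u,v$ denote partial derivatives. Write
$$
U=(A,B,C)=(G_{ss},G_{su},G_{uu}),\quad
(T_0,T_1,T_2,T_3)=(G_{sss},G_{ssu},G_{suu},G_{uuu}),
$$
$$
P=A+2vB,\qquad Q=1+2vA+2v^2B,\qquad X=\partial_v-P\partial_s-Q\partial_u .
$$
On $v=0$, the series $uG$ and $E$ depend only on $e^x=qu^3$. We call them $F(x)$
and $F_1(x)$.

\para{Equations in genus 0.} The potential $G$ satisfies
\begin{gather}
G_{sv}=B-G_u+\tfrac12A^2+2vAB+v^2B^2,\label{pde}\\
T_3=(T_1^2-T_0T_2)+2v(T_1T_2-T_0T_3)+2v^2(T_2^2-T_1T_3).\label{wdvv}
\end{gather}
The first equation is Pandharipande's. It is proved in \cite{GKP}, by way of the
expression of tangency in terms of modified psi classes \cite{K1}. The second is
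the associativity of the contact product of Ernstr\"om and Kennedy \cite{EK2};
see also \cite{K2}.

\para{Equations in genus 1.} By Graber, Kock and Pandharipande \cite{GKP}, the
potential of virtual characteristic numbers in genus $1$ is
\begin{equation}\label{virtual}
H=E-\tfrac1{12}(vG_s+v^2G_u)+q^2\epsilon(u,v).
\end{equation}
Here $\epsilon$ is a polynomial divisible by $v$, which accounts for double
covers of lines. Their topological recursion relation in genus $1$ reads
\begin{equation}\label{trr}
24\,XH=P_s+Q_u-3P .
\end{equation}
On $v=0$ we have $H=F_1(x)$, and the relation of Eguchi, Hori and Xiong, proved
in \cite{P2}, is
\begin{equation}\label{ehx}
8\,(27+2F'-3F'')\,F_1'=F'''-3F''+2F' .
\end{equation}

\para{Three facts from analysis.}\label{facts} (a) A positive series in $q$ with
finite non-zero radius of convergence is singular at the positive point of its
circle of convergence (Pringsheim).

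(b) If $f$ is holomorphic near $0\in\C^m$, then every formal solution of
$q\,dU/dq=f(U)$ with $U(0)=0$ converges near $q=0$ (Briot and Bouquet).

(c) Let $f(q)$ be holomorphic in a disc of radius greater than $|e^\sigma|$,
slit radially outwards from $e^\sigma$. Suppose that near $e^\sigma$ we have
$f=-c\log(\sigma-s)+\Phi(\sqrt{\sigma-s})$, with $\Phi$ holomorphic at $0$. Then
$$
[q^d]f=e^{-d\sigma}\Bigl(\frac cd-\frac{\Phi'(0)}{2\sqrt\pi}\,d^{-3/2}
+O(d^{-5/2})\Bigr).
$$
This is locally uniform when the data depend holomorphically on parameters
\cite[Chapters VI and IX]{FS}.

\section{An ordinary differential equation}\label{algebra}

\defn Introduce the following rational functions of $u,v,A,B,C$:
\begin{gather*}
\alpha=3-vP,\qquad \beta=u+vQ,\qquad \kappa=\beta/\alpha,\qquad
\xi=(\kappa^2,\kappa,1),\\
r=(r_0,r_1,r_2)=(A-vB,\ 2B-vC,\ 3C),\\
R=r_1+2vr_2=2B+5vC,\qquad Y=\kappa R+2v^2r_2-r_0,\\
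D=\alpha-\kappa Y+2v(r_0+vr_1),\qquad M=(Rr_1+Yr_2)/\alpha,\\
Z=\kappa M\xi+\frac D\alpha\,(r_0+\kappa r_1+\kappa^2r_2,\ r_1+\kappa r_2,\ r_2).
\end{gather*}
Their only denominators are powers of $\alpha$. At $U=0$ we have $\alpha=D=3$.

\begin{lemma}\label{transport}
--- We have $XU=(-B,-C,0)$ and $\alpha U_s-\beta U_u=r$.
\end{lemma}

\begin{proof}
--- Differentiating \eqref{pde} in $s$ and in $u$ gives $XA=-B$ and $XB=-C$.
Since $C_s=B_u$,
$$
(XC)_s-(XB)_u=P_uT_1+Q_uT_2-P_sT_2-Q_sT_3 .
$$
This is the right hand side of \eqref{wdvv}, so it equals $T_3=-(XB)_u$. Hence
$(XC)_s=0$, and $XC=0$ because it is divisible by $q$.

Homogeneity gives $uU_u+vU_v=3U_s-(A,2B,3C)$. Eliminating $U_v$ by the first
formula yields the second.
\end{proof}

\begin{lemma}\label{ode}
--- The series $U$ satisfies $D\,U_s=Z$.
\end{lemma}

\begin{proof}
--- By Lemma~\ref{transport}, $\alpha T_j=\beta T_{j+1}+r_j$ for $j=0,1,2$.
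Therefore
\begin{align*}
\alpha(T_1^2-T_0T_2)&=r_1T_1-r_0T_2,\\
\alpha(T_1T_2-T_0T_3)&=r_2T_1-r_0T_3,\\
\alpha(T_2^2-T_1T_3)&=r_2T_2-r_1T_3 .
\end{align*}
So \eqref{wdvv} becomes linear in the third derivatives:
$$
\alpha T_3=RT_1+(2v^2r_2-r_0)T_2-2v(r_0+vr_1)T_3 .
$$
Substitute first $T_1=\kappa T_2+r_1/\alpha$ and then
$T_2=\kappa T_3+r_2/\alpha$. The result is $DT_3=M$. Expressing
$U_s=(T_0,T_1,T_2)$ in terms of $T_3$ in the same way gives the formula.
\end{proof}

On $v=0$ we have $\alpha=3$, $\kappa=u/3$, and
\begin{equation}\label{Dzero}
9D=27+2F'-3F''=27-\sum_{d>0}d(3d-2)\,p_d(1,0)\,(qu^3)^d .
\end{equation}
This is the denominator found in \cite{DFI}, and the positivity of the last sum
is what drives the analysis for $b=0$. For $v>0$ we use the next lemma and
Proposition~\ref{regular} instead.

\begin{lemma}\label{signs}
--- Consider a real point with $u,v,A,B\ge0$, $u+v>0$, $C>0$, $\alpha>0$ and
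$D=0$. Then $M>0$, and the derivative of $D$ with respect to $U$ in the
direction $\xi$ is negative.
\end{lemma}

\begin{proof}
--- We have $\kappa>0$ and $R\ge0$. Since $r_0+vr_1=(\kappa+v)R-Y$, the equation
$D=0$ says
$$
(\kappa+2v)Y=\alpha+2v(\kappa+v)R .
$$
Hence $Y>vR$. It follows that
$$
\alpha M=R(2B-vC)+3CY>2R(B+vC)\ge0 .
$$

Let a dot denote the derivative in the direction $\xi$. Then
$\dot\alpha=-v\kappa(\kappa+2v)$ and $\dot\beta=2v^2\kappa(\kappa+v)$, so
$$
\dot\kappa=v\kappa\,(\kappa^2+4v\kappa+2v^2)/\alpha\ \ge0 .
$$
Moreover $\dot r=(\kappa^2-v\kappa,\ 2\kappa-v,\ 3)$ and
$\dot Y=\dot\kappa R+\kappa^2+6v\kappa+6v^2$. Adding up,
$$
\dot D=-(\kappa+v)(\kappa^2+4v\kappa+2v^2)-\dot\kappa\,(Y+\kappa R),
$$
which is negative.
\end{proof}

For genus $1$ we need to integrate the vector field $X$. The outcome is a version
of the change of variables of Dijkgraaf and Witten \cite{DW}.

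\defn Let $\Theta$ be the polynomial automorphism
$(s,u,v,U)\mapsto(\hat s,\hat u,v,\hat U)$ of $\C^6$ given by
\begin{gather*}
\hat s=s+vA+\tfrac32v^2B+\tfrac12v^3C,\qquad
\hat u=u+v+v^2A+v^3B+\tfrac14v^4C,\\
\hat U=(A+vB+\tfrac12v^2C,\ B+vC,\ C).
\end{gather*}

\begin{lemma}\label{hat}
--- After substituting the series $U$, we have $\hat U=U(\hat s,\hat u,0)$ and
$$
e^{24H}\,ds\wedge du\wedge dv=
e^{3(s-\hat s)}\,e^{24H(\hat s,\hat u,0)}\,d\hat s\wedge d\hat u\wedge dv .
$$
\end{lemma}

\begin{proof}
--- A series killed by $X$ is determined by its restriction to $v=0$, by
induction on the power of $v$. Lemma~\ref{transport} shows that $X$ kills
$\hat s$, $\hat u$ and $\hat U$. This proves the first identity.

Let $J$ be the Jacobian determinant of $(\hat s,\hat u)$ with respect to
$(s,u)$. The form $d\hat s\wedge d\hat u\wedge dv$ has Lie derivative zero along
$X$, so $X\log J=P_s+Q_u$. By \eqref{trr}, $X$ kills
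$24H-\log J-3(s-\hat s)$. This series therefore equals $24H(\hat s,\hat u,0)$.
\end{proof}

\section{The boundary of the domain of convergence}\label{boundary}

\defn Let $\Pi=\R_{\ge0}^2\smallsetminus\{0\}$. For $(u,v)\in\Pi$, let
$\sigma(u,v)$ be the supremum of the real $s$ at which $A$, $B$ and $C$ converge.

\medskip

Lemma~\ref{ode} and \ref{facts}(b) give $\sigma(1,1)>-\infty$. By positivity and
rescaling, $U$ converges uniformly when $(u,v)$ is bounded and $\Re s$ is
sufficiently negative.

\begin{lemma}\label{bounded}
--- Fix $(u,v)\in\Pi$. Then $\sigma$ is finite, and $U$ converges at $s=\sigma$.
We have $\alpha>0$ for $s\le\sigma$, $D>0$ for $s<\sigma$, and $D=0$ at
$s=\sigma$.
\end{lemma}

\begin{proof}
--- Let $s<\sigma$. The series $\alpha T_2-3C=\beta T_3$ is positive, and
$T_2\ge C\ge e^s$. So $\alpha>0$. If $D$ vanished, Lemma~\ref{signs} would give
$Z=\kappa M\xi\ne0$, contradicting $DU_s=Z$. Since $D\to3$ as $s\to-\infty$, we
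conclude that $D>0$.

If $v=0$, then \eqref{Dzero} bounds $\sum d^2p_d(1,0)(qu^3)^d$, and hence $A$,
$B$ and $C$. Let $v>0$. Now $\alpha>0$ bounds $A$ and $B$. Written out, the
inequality $D>0$ implies
$$
\kappa^2R+2v^3C<3+\kappa A+2v(A+vB).
$$
On an interval $[s_1,\sigma)$ we have $R\ge5ve^{s_1}$. So $\kappa$ is bounded
there, and then so is $C$. Also $\alpha\ge(u+v)/\kappa$ stays away from zero.

In both cases $\sigma<\infty$, because $C\ge e^s$, and $U$ converges at $\sigma$
by monotone convergence. If $D$ did not vanish at $\sigma$, the equation
$U_s=Z/D$ would continue $U$ past $\sigma$, against \ref{facts}(a).
\end{proof}

\begin{prop}\label{fold}
--- Near each point of $\Pi$, the function $\sigma$ extends holomorphically, and
for $s$ near $\sigma$ the series $U$ is continued by
$$
U=\Phi(\zeta,u,v),\qquad \zeta=\sqrt{\sigma(u,v)-s},
$$
with $\Phi$ holomorphic. On $\Pi$, the vector $\Phi_\zeta(0,u,v)$ is a negative
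multiple of $\xi$, and
\begin{equation}\label{gradient}
\sigma_u=-1/\kappa,\qquad \sigma_v=-(P+Q/\kappa).
\end{equation}
Here $\xi,\kappa,P,Q$ are evaluated at $s=\sigma$.
\end{prop}

\begin{proof}
--- Fix $(u_0,v_0)\in\Pi$. Consider the system
\begin{equation}\label{flow}
ds/d\tau=D,\qquad dU/d\tau=Z,
\end{equation}
with parameters $(u,v)$. It is holomorphic where $\alpha\ne0$. Start it at
$(s_1,U(s_1,u,v))$ with $s_1\ll0$, so that the initial point is holomorphic in
$(u,v)$.

For the parameter $(u_0,v_0)$, the solution runs along the graph of $U$ and tends
to the point with $s=\sigma$. At that point $Z=\kappa M\xi\ne0$, so it is reached
at a finite time $\tau_0$. By Lemmas \ref{bounded} and \ref{signs},
$$
ds/d\tau=0,\qquad d^2s/d\tau^2=\kappa M\dot D<0\qquad\text{at }\tau_0 .
$$
The solution is holomorphic near $[0,\tau_0]\times\{(u_0,v_0)\}$. The Morse lemma
with parameters replaces $\tau$, near $\tau_0$, by a coordinate $\zeta$ such that
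$s=\tilde\sigma(u,v)-\zeta^2$, with $\tilde\sigma$ holomorphic. We choose $\zeta$
real and decreasing in $\tau$ for real data. Then $U=\Phi(\zeta,u,v)$, with
$\Phi_\zeta$ as asserted.

For nearby $(u,v)\in\Pi$, the solution continues $U$ analytically along
$(-\infty,\tilde\sigma)$, and $U_s\to\infty$ at $\tilde\sigma$. So
$\tilde\sigma=\sigma$ by \ref{facts}(a).

Finally, as $\zeta\to0$ we have $U_u=-\sigma_uU_s+O(1)$ and
$U_v=-\sigma_vU_s+O(1)$. Comparing the unbounded terms in Lemma~\ref{transport}
gives \eqref{gradient}.
\end{proof}

In particular $\sigma$ is continuous on $\Pi$, and $U$ is holomorphic on the open
set
$$
\Omega=\{h>0\}\subset\C\times(\C^2\smallsetminus0),\qquad
h=\sigma(|u|,|v|)-\Re s .
$$
By Lemma~\ref{bounded}, $U$ converges absolutely and $|vP|<3$ wherever $h\ge0$.
The branch locus $s=\sigma(u,v)$ cannot meet $\Omega$. So near a point
$(\sigma(u,v),u,v)$ with $(u,v)\in\Pi$, the formula of Proposition~\ref{fold}
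holds on $\Omega$ with the principal square root.

\subsection*{The other boundary points}

\defn A point with $h=0$ is \emph{critical} if some rescaling with $|t|=1$ makes
$q$, $u$ and $v$ real and non-negative.

\begin{prop}\label{regular}
--- If $z^*=(s^*,u^*,v^*)$ satisfies $h=0$ and is not critical, then $U$ extends
holomorphically to a neighbourhood of $z^*$.
\end{prop}

The principle is that of Zerner \cite{Ze}: solutions extend across a boundary
which is not characteristic. Our equation is not linear, and its derivatives will
be controlled by positivity.

\begin{proof}
--- Put $U^*=U(z^*)$ and $z_\varepsilon=z^*-(\varepsilon,0,0)$. Then
$U(z_\varepsilon)\to U^*$ as $\varepsilon\downarrow0$.

Suppose first that $v^*=0$. Then $qu^3$ is not a positive real number at $z^*$,
so $D\ne0$ there by \eqref{Dzero}. The equation $U_s=Z/D$, with initial values
taken at $s=s^*-\varepsilon$, gives the extension. From now on let $v^*\ne0$.

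\textsc{Step 1: a strict inequality.} Let $\kappa^*$ and $\kappa_0$ be the values
of $\kappa$ at $z^*$ and at $(\Re s^*,|u^*|,|v^*|)$. The series
$\kappa=(u+vQ)/(3-vP)$ is positive and converges absolutely at both points. The
monomials $u$, $v$, $v^7q^2$ and $v^{10}q^3$ occur in it, the last two because of
the term $2v^2A$ in $vQ$.

If $|\kappa^*|=\kappa_0$, then those of these monomials which do not vanish at
$z^*$ have the same argument there. This gives $u/v\ge0$ and $qv^3>0$, so $z^*$
would be critical. Hence we can choose numbers
$|\kappa^*|<\kappa_1<\kappa_2<\kappa_0$.

\textsc{Step 2: a trajectory entering $\Omega$.} Consider the flow on
$\{\alpha\ne0\}\subset\C^6$ given by
$$
\frac{ds}{dt}=-1,\qquad\frac{du}{dt}=\kappa,\qquad\frac{dv}{dt}=0,\qquad
\frac{dU}{dt}=-\frac r\alpha .
$$
By Lemma~\ref{transport} it is tangent to the graph of $U$ over $\Omega$. Near
$(z^*,U^*)$ we have $|\kappa|\le\kappa_1$, and \eqref{gradient} gives
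$|\sigma_u(|u|,|v|)|\le1/\kappa_2$. So there is a $t_1>0$ such that every
trajectory starting close enough to $(z^*,U^*)$ satisfies
$$
h(t)\ge h(0)+(1-\kappa_1/\kappa_2)\,t,\qquad 0\le t\le t_1 .
$$
The trajectory from $(z_\varepsilon,U(z_\varepsilon))$ thus stays over $\Omega$,
and hence on the graph. Let $\varepsilon\to0$. We find that the trajectory from
$(z^*,U^*)$ lies on the graph for $0<t\le t_1$, over points $z(t)$ at which
$h\ge(1-\kappa_1/\kappa_2)t$.

\textsc{Step 3: flowing back.} Take the germ of the graph at time $t_1$ and move
it back to time $0$. We obtain a germ $\Sigma$ of a complex $3$-manifold at
$(z^*,U^*)$. A tangent frame moved along with it forms a $6\times3$ matrix
$\binom{K(t)}{L(t)}$ of rank $3$, analytic in $t$ also at $t=0$. For $t>0$, the
product $LK^{-1}$ is the Jacobian matrix of $U$ at $z(t)$.

The derivatives of $U$ are positive series, so they are bounded by their values
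at $(\Re s,|u|,|v|)$. Those values are $O(h^{-1/2})$ by Proposition~\ref{fold}.
Thus $LK^{-1}=O(t^{-1/2})$. But $LK^{-1}$ is meromorphic in $t$, so it is
analytic at $0$. As $L=(LK^{-1})K$ and the frame has rank $3$, the matrix $K(0)$
is invertible.

So $\Sigma$ is the graph of a holomorphic function near $z^*$, and this function
agrees with $U$ near $z(t)$ for small $t>0$. The point $z^*$ has arbitrarily
small neighbourhoods whose intersection with $\Omega$ is connected, so we have
the required extension.
\end{proof}

\subsection*{Genus 1}

We now know that near each point with $h\ge0$, the graph of $U$ over $\Omega$ is
contained in a smooth germ $\Sigma\subset\C^6$ of dimension $3$. Coordinates on
$\Sigma$ are $(\zeta,u,v)$ at a critical point, after rescaling, and $(s,u,v)$ at
any other point.

\begin{prop}\label{genusone}
--- The series $H$ converges on $\Omega$ and extends holomorphically across the
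boundary points which are not critical. Near $(\sigma(u,v),u,v)$, with
$(u,v)\in\Pi$, the function $H+\frac1{48}\log(\sigma-s)$ is holomorphic in
$(\zeta,u,v)$.
\end{prop}

\begin{proof}
--- We begin on $v=0$. With $x_0=\sigma(1,0)$, the series $U(s,u,0)$ converges
absolutely exactly on $\Delta=\{|qu^3|\le e^{x_0}\}$. Near each point over
$\Delta$, its graph lies in a smooth surface $\Sigma_0$ with coordinates
$(\tau,u)$, where $\tau$ is the time of \eqref{flow}. On this surface
$ds\wedge du=D\,d\tau\wedge du$.

By \eqref{Dzero}, $D$ has no zero in the interior of $\Delta$. So $H(s,u,0)$
converges there, by \eqref{ehx}. The same two equations give
$$
\partial_\tau(24H+\log D)=\tfrac19(6F'-7F'')=\tfrac19\,u\,(11A-6uB).
$$
The right hand side is holomorphic on $\Sigma_0$. Therefore
$\omega_0=e^{24H}ds\wedge du$ extends to a holomorphic form without zeros on
$\Sigma_0$.

Next, $e^{\hat s}$ and $\hat u$ are positive series. Hence the identity
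$\hat U=U(\hat s,\hat u,0)$ may be evaluated wherever $q,u,v\ge0$ and $h\ge0$,
and it shows that $(\hat s,\hat u)\in\Delta$ at these points. By majorisation the
same holds at all complex points with $h\ge0$. Points of $\Omega$ go to the
interior of $\Delta$, since the majorants increase strictly with $\Re s$.

So $\Theta$ maps an open part of each germ $\Sigma$ into the corresponding germ
of $\Sigma_0\times\C$. Both germs are smooth of dimension $3$, and $\Theta$ is an
automorphism of $\C^6$, so it identifies them. By Lemma~\ref{hat},
$$
e^{24H}\,ds\wedge du\wedge dv=e^{3(s-\hat s)}\,\Theta^*(\omega_0\wedge dv),
$$
and this form is holomorphic and has no zeros on $\Sigma$.

At a point which is not critical, this says that $e^{24H}$ is a holomorphic unit.
Taking logarithms on discs in $q$ proves the first two assertions. At a critical
point, $ds\wedge du\wedge dv=-2\zeta\,d\zeta\wedge du\wedge dv$, so
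$\zeta e^{24H}$ is a unit. This is the last assertion.
\end{proof}

\section{Asymptotics of the characteristic numbers}\label{part2}

The characteristic numbers of rational plane curves were determined recursively
by Pandharipande \cite{P1} and by Ernstr\"om and Kennedy \cite{EK1}. Bertrand,
Brugall\'e and Mikhalkin \cite{BBM} later expressed them through floor diagrams.
Recursions in genus $1$ are due to Vakil \cite{V} and to Graber, Kock and
Pandharipande \cite{GKP}.

The asymptotic results of \cite{DFI,Zi,TW,GTX} concern series in one variable,
and come from the singularity of $F$ at $x_0$. The transfer from singularities to
coefficients of $q^d$ works here as it does there. We then have to extract a
single coefficient of $p_d$ or $e_d$, and this is where all the complex boundary
points are needed.

\subsection*{Coefficients of $q^d$}

\defn Put $\lambda=e^{-\sigma/3}$. This function is holomorphic near $\Pi$ and
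homogeneous of degree $1$. By \eqref{gradient}, $\lambda_u$ and $\lambda_v$ are
strictly positive on $\Pi$.

\begin{prop}\label{coeff}
--- There is a holomorphic function $k$ near $\Pi$, homogeneous of degree $0$ and
strictly positive on $\Pi$, such that the following hold.

{\rm(i)} Uniformly in a complex neighbourhood of any point of $\Pi$,
$$
p_d=d^{-7/2}\,k\,\lambda^{3d-1}\bigl(1+O(d^{-1})\bigr),\qquad
e_d=\frac{\lambda^{3d}}{48\,d}\bigl(1+O(d^{-1/2})\bigr).
$$

{\rm(ii)} Near any point with $uv\ne0$ and $v/u\notin\R_{>0}$, both $p_d$ and
$e_d$ are $O\bigl(\vartheta^d\lambda(|u|,|v|)^{3d}\bigr)$ for some $\vartheta<1$.
\end{prop}

\begin{proof}
--- We have $d^2p_d=[q^d]A$. For $d\ge3$, formula \eqref{virtual} gives
$$
e_d=[q^d]H+\frac1{12\,d}\,[q^d](vA+v^2B).
$$

In case (ii), the circle $|q|=e^{\sigma(|u|,|v|)}$ contains no critical point. By
Propositions \ref{regular} and \ref{genusone} and compactness, $U$ and $H$ extend
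to a larger disc in $q$, for all nearby $(u,v)$. Cauchy's estimate gives the
bound.

In case (i), the only critical point on the circle is the positive one. The same
argument, together with Proposition~\ref{fold}, extends $U$ and $H$ to a larger
disc slit from $e^{\sigma(u,v)}$. Now apply \ref{facts}(c). The function $k$ is
$-\lambda/(2\sqrt\pi)$ times the first component of $\Phi_\zeta(0,u,v)$. Its
homogeneity follows from that of $p_d$.
\end{proof}

\subsection*{Individual numbers}

\defn Put $\rho=v\lambda_v/\lambda$, so that $1-\rho=u\lambda_u/\lambda$, and let
$V=v\,\partial\rho/\partial v$. Both functions are homogeneous of degree $0$.

\begin{lemma}\label{convex}
--- We have $V>0$ when $u,v>0$. The function $\rho$ is a real-analytic
isomorphism from the closed segment $\Pi/\R_{>0}$ onto $[0,1]$.
\end{lemma}

\begin{proof}
--- At the two ends of the segment, $\rho$ takes the values $0$ and $1$ and has
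non-zero derivative, because $\lambda_u,\lambda_v>0$. It remains to show that
$\varphi(t)=\log\lambda(1,e^t)$ satisfies $\varphi''>0$, since $\rho=\varphi'$
and $V=\varphi''$.

We use the classical argument for ridge functions. From
$|p_d(1,e^t)|\le p_d(1,e^{\Re t})$ and Proposition~\ref{coeff}(i) we get
$\Re\varphi(t)\le\varphi(\Re t)$ near the real axis. The function $\varphi$ is
not affine, as $\rho$ is not constant. Let $cz^m$, with $m\ge2$ and $c\ne0$, be
the first non-linear term in its Taylor series at a real point. The inequality
gives
$$
c\,(\cos m\theta-\cos^m\theta)\le0\qquad\text{for all real }\theta .
$$
Taking $\theta=\pi/m$ shows that $c>0$. If $m\ge3$, taking $\theta=2\pi/m$ shows
that $c<0$. So $m=2$ and $c>0$.
\end{proof}

\defn By the lemma, functions of degree $0$ on $\Pi$ can be regarded as functions
of $\rho\in[0,1]$. We do so for $k$ and for
$$
\Lambda=\lambda_u^{\,1-\rho}\,\lambda_v^{\,\rho},\qquad
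w=\sqrt{\rho(1-\rho)/V},\qquad \mu=\lambda_v/\lambda_u .
$$
All four are strictly positive and real-analytic on $[0,1]$. For $w$, note that
$V$ has a simple zero at each end; in fact $w(0)=w(1)=1$.

\begin{theorem}\label{main}
--- Let $a+b=n=3d-1+g$ and $\rho=b/n$. As $d\to\infty$,
\begin{align*}
N^0_d(a,b)&=\frac{n!}{d^{7/2}}\;k(\rho)\,w(\rho)\,\Lambda(\rho)^n\,
  \bigl(1+O(d^{-1})\bigr),\\
N^1_d(a,b)&=\frac{n!}{48\,d}\;w(\rho)\,\Lambda(\rho)^n\,
  \bigl(1+O(d^{-1/2})\bigr),
\end{align*}
with implied constants independent of $a$ and $b$.
\end{theorem}

\begin{proof}
--- In genus $0$ put $f=d^{7/2}p_d$, $\gamma=k$ and $\delta=d^{-1}$. In genus $1$
put $f=48d\,e_d$, $\gamma=1$ and $\delta=d^{-1/2}$. We must show that
\begin{equation}\label{goal}
a!\,b!\,[u^av^b]f=n!\,\gamma\,w\,\Lambda^n\,(1+O(\delta)).
\end{equation}
We use only Proposition~\ref{coeff}, Lemma~\ref{convex} and the positivity of
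$\lambda_u,\lambda_v$. These are symmetric in $u$ and $v$, so we may assume
$\rho\le\frac12$ and set $u=1$. The case $b=0$ is Proposition~\ref{coeff}(i) at
$v=0$, so let $b\ge1$.

Let $(1,v_\rho)$ be the point corresponding to $\rho$. Unless another argument is
shown, $\gamma$, $\lambda$ and $V$ are evaluated there. Then
\begin{gather}
\Lambda^n=\lambda^n\,v_\rho^{-b}\,\rho^b(1-\rho)^a,\label{Lambda}\\
[v^b]f=\frac{v_\rho^{-b}}{2\pi}\int_{-\pi}^{\pi}
f(1,v_\rho e^{i\theta})\,e^{-ib\theta}\,d\theta .\label{cauchy}
\end{gather}

\textsc{First case:} $\rho\ge\rho_1$, for any fixed $\rho_1>0$. Outside a small
interval around $\theta=0$, the integrand is exponentially smaller than
$\lambda^n$, by Proposition~\ref{coeff}(ii) and compactness. Inside the interval
we use (i). The phase $\log\lambda(1,v_\rho e^{i\theta})-i\rho\theta$ is
stationary at $0$, with second derivative $-V<0$. Laplace's method gives
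$$
[v^b]f=\gamma\,\lambda^nv_\rho^{-b}\,(2\pi nV)^{-1/2}\,(1+O(\delta)).
$$
By Stirling's formula,
$a!\,b!/n!=\sqrt{2\pi n\rho(1-\rho)}\,\rho^b(1-\rho)^a(1+O(1/n))$. With
\eqref{Lambda} this proves \eqref{goal}.

\textsc{Second case:} $\rho\le\rho_1$, with $\rho_1$ small. Now $b$ may be
bounded, so an error $O(1/b)$ is not good enough. Treat $\rho$ for the moment as
a small complex parameter, independent of $b$. The function
$$
\psi(\theta,\rho)=\frac1\rho\,
\log\frac{\lambda(1,v_\rho e^{i\theta})}{\lambda(1,v_\rho)}-i\theta
$$
is holomorphic in $\rho$ also at $0$. It vanishes to second order at $\theta=0$,
with second derivative $-V/\rho$, and
$\psi=e^{i\theta}-1-i\theta+O(\rho\theta^2)$. So if $\rho_1$ is small enough, we
have $\Re\psi\le-c\theta^2$ for $|\theta|\le\pi$ and $|\rho|\le2\rho_1$, with
$c>0$. Define $\eta_b$ by
$$
\frac1{2\pi}\int_{-\pi}^\pi\gamma(1,v_\rho e^{i\theta})\,
e^{b\psi(\theta,\rho)}\,d\theta
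=\gamma\,\Bigl(\frac{\rho}{2\pi bV}\Bigr)^{1/2}\eta_b(\rho).
$$
By Laplace's method, $\eta_b=1+O(1/b)$ uniformly for $b\ge1$ and
$|\rho|\le2\rho_1$. As $\eta_b$ is holomorphic, Cauchy's estimate gives
$\eta_b(\rho)-\eta_b(0)=O(\rho/b)$ for $|\rho|\le\rho_1$. At $\rho=0$ the
integral is explicit:
$$
\eta_b(0)=\sqrt{2\pi b}\;b^be^{-b}/b!\,,
$$
which is bounded away from zero. Therefore $\eta_b(b/n)=\eta_b(0)(1+O(1/n))$.

Return to $\rho=b/n$. For small $\rho_1$, Proposition~\ref{coeff}(i) applies on
the whole circle in \eqref{cauchy}. Since $\Re\psi\le-c\theta^2$, its error term
contributes a relative error $O(\delta)$. Hence
$$
b!\,[v^b]f=\gamma\,\lambda^nv_\rho^{-b}\,(\rho/V)^{1/2}\,b^be^{-b}\,
(1+O(\delta)).
$$
Finally $a!/n!=\sqrt{1-\rho}\;a^an^{-n}e^b(1+O(1/n))$, because $a\ge n/2$. With
\eqref{Lambda} we get \eqref{goal} again.
\end{proof}

\begin{cor}\label{ratio}
--- For $g=0,1$, and uniformly for $0\le b<n$,
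$$
\frac{N^g_d(a-1,b+1)}{N^g_d(a,b)}=\mu(b/n)+O(d^{-1/2}).
$$
Moreover $\mu>1$ on $[0,1]$. So for all sufficiently large $d$,
$$
N^g_d(n,0)<N^g_d(n-1,1)<\dots<N^g_d(0,n).
$$
\end{cor}

\begin{proof}
--- Euler's relation gives $u\,d\lambda_u+v\,d\lambda_v=0$, that is,
$(1-\rho)\,d\log\lambda_u+\rho\,d\log\lambda_v=0$. So the derivative of
$\log\Lambda$ with respect to $\rho$ is $\log\mu$, and the first assertion
follows from the theorem. By \eqref{gradient},
$$
\mu=\kappa P+Q=1+(\kappa+2v)A+2v(\kappa+v)B,
$$
evaluated at $s=\sigma$. This exceeds $1$, since $\kappa>0$ and $A>0$.
\end{proof}

\begin{remark}
--- By the contact theorem of Fulton, Kleiman and MacPherson \cite{FKM}, the
number of rational curves of degree $d$ tangent to $3d-1$ general conics is
$(3d-1)!\,p_d(2,2)$. For $d=2$ this is $3264$. By Proposition~\ref{coeff} it is
asymptotic to
$$
(3d-1)!\;k(1,1)\,d^{-7/2}\,\bigl(2\lambda(1,1)\bigr)^{3d-1}.
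$$
\end{remark}

\begin{remark}
--- Nothing is proved here for $g\ge2$. In view of \cite{GTX}, one expects the
same functions $\Lambda$ and $w$, with the power $d^{(5g-7)/2}$. A proof in all
genera along these lines would require estimates for the contributions of
multiple covers, which separate the virtual numbers of \cite{GKP} from the
enumerative ones.
\end{remark}

\subsection*{Some numbers}

By Lemma~\ref{hat}, the equation $D=0$ can be written in terms of $F$, $F'$ and
$F''$ at $x=\hat s+3\log\hat u$. So the functions in the theorem can be computed
from Kontsevich's numbers alone. The decimal values below are numerical
evaluations without error bounds, and no proof depends on them.

\begin{example}
--- \emph{The two ends.} At $\rho=0$, formula \eqref{Dzero} gives
$$
\Lambda(0)=e^{-x_0/3}\approx0.517,\qquad \mu(0)=4+\tfrac29F'(x_0)\approx5.20,
$$
where $x_0\approx1.9804$. At $\rho=1$, solving $u=D=0$ gives $e^x\approx0.886$.
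This is well inside the radius of convergence $e^{x_0}\approx7.25$, and a few
terms of $F$ yield
$$
\Lambda(1)\approx1.49,\qquad\mu(1)\approx1.31 .
$$
\end{example}

\begin{example}
--- \emph{The classical tables.} For rational curves of degree at most $4$, the
first two and the last two characteristic numbers are as follows.
$$
\begin{array}{c|rrc|rrc}
d&N^0_d(n,0)&N^0_d(n-1,1)&\text{ratio}&N^0_d(1,n-1)&N^0_d(0,n)&\text{ratio}\\
\hline
2&1&2&2.00&2&1&0.50\\
3&12&36&3.00&600&400&0.67\\
4&620&2184&3.52&728160&581904&0.80\\
\hline
\infty&&&5.20&&&1.31
\end{array}
$$
In each of these degrees the list of characteristic numbers rises and then falls.
By Corollary~\ref{ratio}, a fall occurs in only finitely many degrees.
\end{example}

\end{document}
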